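\documentclass{article}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\textbf{#1.} }{\ \rule{0.5em}{0.5em}}
\DeclareMathOperator{\wt}{wt}
\begin{document}

\title{Labeled interlace polynomials and the three lines of $GF(2)^{2}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Traldi [J. Combin. Theory Ser. B 103 (2013) 184-208] extended a multivariate
generating function for circuit partitions of 4-regular graphs to a labeled
interlace polynomial of arbitrary simple graphs. He proved that it is invariant
under labeled local complementation, that it satisfies a three-term recursion,
and that it is unchanged when one side of a split is replaced by a suitably
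labeled vertex. We prove these theorems in full generality by reading the three
labels of a vertex as the three lines through the origin of $GF(2)^{2}$.
Invariance becomes a single substitution. The split formula becomes a dimension
count, with no induction and no use of local complementation.

\bigskip

Mathematics Subject Classification. 05C31, 05C50
\end{abstract}

\section{Introduction}

We begin with some conventions. Graphs are finite. Matrices and vectors have
entries in $GF(2)$, vectors are columns, and $s\cdot x$ means $s^{tr}x$. The
\emph{adjacency matrix} of a graph without parallel edges has a 1 off the
diagonal for each pair of neighbors, and a 1 on the diagonal for each loop.
Its nullity is denoted $\nu(G)$. Empty matrices are allowed, and the empty
graph has nullity 0. A \emph{labeled partition} of a simple graph $G$ is a
function $P:V(G)\rightarrow\{\phi,\chi,\psi\}$, and $\mathcal{P}_{\lambda}(G)$
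is the set of these functions. The graph $G_{P}$ is formed from $G$ by deleting
the vertices with $P(v)=\phi$ and looping those with $P(v)=\psi$.

These notions come from the theory of Euler circuits in 4-regular graphs, begun
by Kotzig \cite{K}. In that theory $\phi$, $\chi$ and $\psi$ name the three
ways to pair the half-edges at a vertex, and $\nu(G_{P})$ counts circuits, by
an extension \cite{Tbn} of a formula of Cohn and Lempel \cite{CL}. Generating
functions for such nullities make sense for all graphs. They include the
interlace polynomials of Arratia, Bollob\'{a}s and Sorkin \cite{A2, A}, Aigner
and van der Holst \cite{AH}, and Courcelle \cite{C}. Traldi \cite{T} brought
them together in the \emph{labeled interlace polynomial} $Q_{\lambda}$, and his
main theorems about it are the following.

\begin{enumerate}
\item $Q_{\lambda}$ is invariant under labeled local complementation, term by
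term, and consequently it satisfies a three-term recursion.

\item One side of a split may be replaced by a single vertex, with explicitly
given labels, without changing $Q_{\lambda}$.
\end{enumerate}

Invariance is proven in \cite{T} by comparing block matrices in three cases.
Later treatments follow the effect of row operations on each kind of column of
a nonsymmetric matrix \cite{Tnew, Tmat}, or pass to delta-matroids and
multimatroids \cite{BH}.

The split formula has a much longer proof in \cite{T}. It is an induction with
several cases, and it calls on invariance, the recursion, a reduction formula
for twins, a lemma on undoing local complementations, and a lemma of Balister,
Bollob\'{a}s, Cutler and Pebody \cite{BBCS}. Moffatt, Noble and Thompson
\cite{MNT} have since given a formula of the same shape for two-sums of tight
multimatroids. To reach the split formula that way one needs the rank function
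of a two-sum, and one must show that a split gives a two-sum of tight
3-matroids. Closer to our approach are two arguments that work with one term at
a time. Bl\"{a}ser and Hoffmann \cite{BlH} classify subgraphs by the way their
ranks respond to added vertices, and Li \cite[Lemma 16]{Li} computes ranks
across a cut vertex by row and column elimination, in two cases.

Our aim is to obtain both results directly from the rank-nullity theorem. The
plane $GF(2)^{2}$ has exactly three one-dimensional subspaces, and choosing
$\phi$, $\chi$ or $\psi$ at a vertex amounts to requiring a certain pair of
scalars to lie in one of them. Local complementation shears this plane, and so
interchanges two of the lines. One side of a split also constrains a pair of
scalars, and because row rank equals column rank, the permitted pairs again
form a line. That side therefore acts as a single vertex.

Attaching a binary plane to each vertex is the basic idea of Bouchet's
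isotropic systems \cite{Bi1, Bi2}; his treatment of splits is surveyed in
\cite[Section 4]{MNT}. Describing part of a linear system by the relation it
imposes on boundary values is familiar from electrical networks; see Baez and
Fong \cite{BF}. We borrow these ideas, but our proofs rely on no cited result.
The principal simplification is Lemma \ref{join}, which replaces the induction
of \cite{T} and all five of its ingredients. For item 1 the gain is smaller.
Our substitution is a form of the elementary operations of \cite{T, Tnew, Tmat}
that requires no cases, and the passage from invariance to the recursion is
Traldi's.

Section 2 introduces the three lines and explains their origin in 4-regular
graphs. Item 1 is proven in Section 3 (Theorems \ref{invariance} and
\ref{recursion}), and item 2 in Section 4 (Theorem \ref{split}). Of Section 2,
these proofs use only Definition \ref{lines}.

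\section{Transition labels and lines}

\begin{definition}
\label{lines}The three one-dimensional subspaces of $GF(2)^{2}$ are denoted
\[
L_{\phi}=\{(a,b)\mid a=0\},\quad L_{\chi}=\{(a,b)\mid b=0\},\quad
L_{\psi}=\{(a,b)\mid a=b\}.
\]
\end{definition}

To see the reason for these names, let $F$ be a 4-regular graph with $c(F)$
components, possibly with loops and parallel edges. Let $C$ consist of an
oriented Euler circuit in each component. The \emph{interlacement graph}
$\mathcal{I}(F,C)$ is the simple graph on $V(F)$ in which $v$ and $w$ are
neighbors when their occurrences alternate along a circuit of $C$. Suppose $C$
enters and leaves $v$ on the half-edges $h_{1},h_{2}$, and later on
$h_{3},h_{4}$. The \emph{transitions} $\phi$, $\chi$ and $\psi$ at $v$ are the
pairings $h_{1}h_{2}|h_{3}h_{4}$, $h_{2}h_{3}|h_{1}h_{4}$ and
$h_{1}h_{3}|h_{2}h_{4}$, respectively. A labeled partition $P$ selects a
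transition at each vertex, and so divides $E(F)$ into circuits. Let $|P|$ be
their number.

The next statement is the circuit-nullity formula \cite{CL, Tbn}. The argument
is a version of ideas of Bouchet \cite{Bi1} and Jaeger \cite{J}; compare
\cite{Tnew}.

\begin{proposition}
\label{circuits}If $G=\mathcal{I}(F,C)$ then $|P|-c(F)=\nu(G_{P})$.
\end{proposition}

\begin{proof}
Given a coloring $f:E(F)\rightarrow GF(2)$, write $f_{i}$ for the color of the
edge containing $h_{i}$. Call $f$ \emph{even} if $f_{1}+f_{2}=f_{3}+f_{4}$ at
every vertex $v$, and then let $x_{v}$ be this common value. Every
$x\in GF(2)^{V(F)}$ arises from exactly $2^{c(F)}$ even colorings: color one
edge in each component and follow $C$, adding $x_{v}$ at each visit to $v$.
The process closes up because each vertex is visited twice.

Let $A$ be the adjacency matrix of $G$. Following $C$ from $h_{2}$ to $h_{3}$
gives $f_{2}+f_{3}=(Ax)_{v}$. Hence an even coloring is constant on both pairs
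of the transition $\alpha$ at $v$ if and only if
$(x_{v},(Ax)_{v})\in L_{\alpha}$. Imposed at every $v$ with $\alpha=P(v)$,
these conditions say that $x$ is a null vector of the adjacency matrix of
$G_{P}$, extended by zeros. The colorings that are constant on each circuit of
$P$ are all even, and counting them gives $2^{|P|}=2^{c(F)}2^{\nu(G_{P})}$.
\end{proof}

\section{Vertex labels and nullspaces}

Fix a commutative ring $R$ and an element $y\in R$. Definitions \ref{poly} and
\ref{lc} are those of \cite{T}.

\begin{definition}
\label{poly}A \emph{labeled} simple graph $G$ has three labels
$\phi_{G}(v)$, $\chi_{G}(v)$, $\psi_{G}(v)\in R$ at each vertex. The
\emph{weight} $\wt(P)$ of $P\in\mathcal{P}_{\lambda}(G)$ is the product of the
labels selected by $P$, one at each vertex, and
\[
Q_{\lambda}(G)=\sum_{P\in\mathcal{P}_{\lambda}(G)}\wt(P)\,y^{\nu(G_{P})}.
\]
\end{definition}

By Proposition \ref{circuits}, $Q_{\lambda}(\mathcal{I}(F,C))$ is the weighted
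generating function $\sum\wt(P)y^{|P|-c(F)}$ for circuit partitions of $F$.
Looped graphs need no separate discussion, as their polynomials are defined in
\cite{T} by trading each loop for an interchange of $\chi$ and $\psi$.

For a square matrix $B$, a vector $t$ of the same height and
$\alpha\in\{\phi,\chi,\psi\}$, consider the vector space
\[
Z_{\alpha}(B,t)=\{(a,z)\mid Bz=at\text{ and }(a,t\cdot z)\in L_{\alpha}\}.
\]
Here $a$ is a scalar and $z$ is a vector.

\begin{lemma}
\label{vertex}Let $v\in V(G)$ and $P\in\mathcal{P}_{\lambda}(G)$. Let $B$ be
the adjacency matrix of the part of $G_{P}$ on the vertices other than $v$, and
let $t$ indicate which of these vertices neighbor $v$ in $G$. Then
$\nu(G_{P})=\dim Z_{P(v)}(B,t)$.
\end{lemma}

\begin{proof}
By definition, $Z_{\phi}(B,t)$, $Z_{\chi}(B,t)$ and $Z_{\psi}(B,t)$ are
\[
\{0\}\times\ker B,\quad
\ker\begin{pmatrix}0 & t^{tr}\\ t & B\end{pmatrix}\quad\text{and}\quad
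\ker\begin{pmatrix}1 & t^{tr}\\ t & B\end{pmatrix}.
\]
The matrices shown are the corresponding adjacency matrices of $G_{P}$.
\end{proof}

\begin{definition}
\label{lc}The \emph{labeled local complement} $G_{\lambda}^{v}$ is formed by
complementing the subgraph induced by the neighbors of $v$, interchanging the
labels $\chi$ and $\psi$ at each neighbor of $v$, and interchanging $\phi$ and
$\psi$ at $v$. Applying the same interchanges to the values of
$P\in\mathcal{P}_{\lambda}(G)$ gives
$P_{\lambda}^{v}\in\mathcal{P}_{\lambda}(G_{\lambda}^{v})$.
\end{definition}

As labels and values move together, $P\mapsto P_{\lambda}^{v}$ is a
weight-preserving bijection.

\begin{theorem}
\label{invariance}Let $v$ be a vertex of a labeled simple graph $G$. Then
$\nu(G_{P})=\nu((G_{\lambda}^{v})_{P_{\lambda}^{v}})$ for all
$P\in\mathcal{P}_{\lambda}(G)$, and hence
$Q_{\lambda}(G)=Q_{\lambda}(G_{\lambda}^{v})$.
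\end{theorem}

\begin{proof}
In Lemma \ref{vertex}, passing to $G_{\lambda}^{v}$ and $P_{\lambda}^{v}$
preserves $t$ and replaces $B$ by $B+tt^{tr}$; the diagonal of $tt^{tr}$
accounts for the interchanges of $\chi$ and $\psi$. Now
\[
Bz=at\quad\Longleftrightarrow\quad(B+tt^{tr})z=(a+t\cdot z)t,
\]
and the shear $(a,b)\mapsto(a+b,b)$ fixes $L_{\chi}$ and interchanges
$L_{\phi}$ with $L_{\psi}$. So $(a,z)\mapsto(a+t\cdot z,z)$ is an isomorphism
from $Z_{P(v)}(B,t)$ onto $Z_{P_{\lambda}^{v}(v)}(B+tt^{tr},t)$.
\end{proof}

\begin{theorem}
\label{recursion}The following rules hold, and they determine $Q_{\lambda}$
recursively.

\begin{enumerate}
\item If $V(G)=\{v\}$ then
$Q_{\lambda}(G)=\phi_{G}(v)+y\chi_{G}(v)+\psi_{G}(v)$.

\item $Q_{\lambda}$ is multiplicative over disjoint unions.

\item If $vw$ is an edge of $G$ then
\begin{align*}
Q_{\lambda}(G)={} & \phi_{G}(v)Q_{\lambda}(G-v)
+\chi_{G}(v)Q_{\lambda}((G_{\lambda}^{w})_{\lambda}^{v}-v)\\
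& +\psi_{G}(v)Q_{\lambda}(G_{\lambda}^{v}-v).
\end{align*}
\end{enumerate}
\end{theorem}

\begin{proof}
Rule 1 is read from the definition, and rule 2 holds because nullity is
additive over diagonal blocks. Let $Q^{\alpha}(G)$ be the sum of the terms of
$Q_{\lambda}(G)$ with $P(v)=\alpha$. Then
$Q^{\phi}(G)=\phi_{G}(v)Q_{\lambda}(G-v)$. Theorem \ref{invariance}, applied at
$v$ and at $w$, gives in turn
\begin{align*}
Q^{\psi}(G) & =Q^{\phi}(G_{\lambda}^{v})
=\psi_{G}(v)Q_{\lambda}(G_{\lambda}^{v}-v),\\
Q^{\chi}(G) & =Q^{\psi}(G_{\lambda}^{w})
=\chi_{G}(v)Q_{\lambda}((G_{\lambda}^{w})_{\lambda}^{v}-v).
\end{align*}
Adding yields rule 3. It lowers the number of vertices whenever there is an
edge, and rules 1 and 2 cover edgeless graphs.
\end{proof}

\section{Splits}

Let $H$ and $K$ be disjoint labeled simple graphs, with $S\subseteq V(H)$ and
$T\subseteq V(K)$. The \emph{join} $(H,S)\ast(K,T)$ consists of $H$, $K$ and
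all edges between $S$ and $T$; vertices keep their labels. When $H$ and $K$
have at least two vertices each, their vertex sets form a \emph{split} of the
join. We place no restriction on the sizes of $H$, $K$, $S$ or $T$.

\subsection{The general reduction}

\begin{lemma}
\label{join}Given $H$, $S$ and $P\in\mathcal{P}_{\lambda}(H)$, there are
$\tau\in\{\phi,\chi,\psi\}$ and an integer $d\geq0$ with the following
property. For every join $G=(H,S)\ast(K,T)$ and every
$P^{\prime}\in\mathcal{P}_{\lambda}(K)$,
\[
\nu(G_{P\cup P^{\prime}})=d+\dim Z_{\tau}(B,t),
\]
where $B$ is the adjacency matrix of $K_{P^{\prime}}$ and $t$ is the indicator
vector of $T\cap V(K_{P^{\prime}})$.
\end{lemma}

\begin{proof}
Let $M$ be the adjacency matrix of $H_{P}$, and $s$ the indicator vector of
$S\cap V(H_{P})$. As $M$ is symmetric,
\[
X=\{(x,b)\mid Mx=bs\}\quad\text{and}\quad D=\{x\mid Mx=0,\ s\cdot x=0\}
\]
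are the kernels of the matrix $(M\ \ s)$ and of its transpose. These two
matrices have equal rank and the first has one more column, so
$\dim X=\dim D+1$. The linear map $(x,b)\mapsto(s\cdot x,b)$ on $X$ has kernel
$D\times\{0\}$. Its image is therefore one of the three lines, say $L_{\tau}$.
Let $d=\dim D$.

The adjacency matrix of $G_{P\cup P^{\prime}}$ is
\[
\begin{pmatrix}M & st^{tr}\\ ts^{tr} & B\end{pmatrix},
\]
so its null vectors are the pairs $(x,z)$ with $(x,t\cdot z)\in X$ and
$Bz=(s\cdot x)t$. By the definition of $L_{\tau}$, the map
$(x,z)\mapsto(s\cdot x,z)$ carries this nullspace onto $Z_{\tau}(B,t)$. Its
kernel is again $D\times\{0\}$, and the formula follows.
\end{proof}

To match $\tau$ and $d$ with the quantities used in \cite{T}, let $H_{P}^{S}$
be $H_{P}$ with a new unlooped vertex adjacent to $S\cap V(H_{P})$, and let
$H_{P}^{S\ell}$ be the same graph with the new vertex looped. The next
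statement recovers Lemma 2 of \cite{BBCS}.

\begin{corollary}
\label{types}According as $\tau$ is $\phi$, $\chi$ or $\psi$, the first, second
or third of
\[
\nu(H_{P}^{S}),\quad\nu(H_{P}),\quad\nu(H_{P}^{S\ell})
\]
equals $d+1$. The other two equal $d$.
\end{corollary}

\begin{proof}
The three graphs arise in Lemma \ref{join} when $V(K)=T$ is a single vertex,
at which $P^{\prime}$ is $\chi$, $\phi$ or $\psi$, respectively. The map
$(a,z)\mapsto(a,t\cdot z)$ identifies the corresponding spaces $Z_{\tau}(B,t)$
with $L_{\tau}\cap L_{\phi}$, $L_{\tau}\cap L_{\chi}$ and
$L_{\tau}\cap L_{\psi}$.
\end{proof}

Write $\tau=\tau(P)$ and $d=d(P)$. In \cite{T}, $P$ has type 1, 2 or 3
according to which of these three nullities is largest. Thus types 1, 2, 3 mean
$\tau(P)=\phi,\chi,\psi$. Moreover $d(P)$ is $\nu(H_{P})$ in types 1 and 3, and
$\nu(H_{P})-1$ in type 2. So the following labels are exactly Traldi's.

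\begin{definition}
For $\alpha\in\{\phi,\chi,\psi\}$, let
\[
\alpha(H,S)=\sum_{\substack{P\in\mathcal{P}_{\lambda}(H)\\ \tau(P)=\alpha}}
\wt(P)\,y^{d(P)}.
\]
\end{definition}

\begin{theorem}
\label{split}Let $h$ be a new vertex with labels $\phi(H,S)$, $\chi(H,S)$ and
$\psi(H,S)$. Then
\[
Q_{\lambda}((H,S)\ast(K,T))=Q_{\lambda}((\{h\},\{h\})\ast(K,T)).
\]
\end{theorem}

\begin{proof}
Apply Lemma \ref{join} to each term on the left, and collect the partitions of
$H$ according to $\tau(P)$. With $B$ and $t$ depending on $P^{\prime}$ as in
that lemma, the result is
\[
\sum_{\alpha\in\{\phi,\chi,\psi\}}\ \sum_{P^{\prime}\in\mathcal{P}_{\lambda}(K)}
\alpha(H,S)\wt(P^{\prime})\,y^{\dim Z_{\alpha}(B,t)}.
\]
By Lemma \ref{vertex} with $v=h$, this is the right-hand side.
\end{proof}

\subsection{Twins and pendant vertices}

As an illustration, take $V(H)=\{v,w\}$. Solving $Mx=bs$ for each of the nine
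partitions gives the tables below. Rows give $P(v)$, columns give $P(w)$, and
the entry is $\tau(P)$. An asterisk means $d(P)=1$; otherwise $d(P)=0$.
\[
\begin{array}{c|ccc}
 & \phi & \chi & \psi\\ \hline
\phi & \phi & \chi & \psi\\
\chi & \chi & \chi^{\ast} & \chi\\
\psi & \psi & \chi & \phi
\end{array}
\qquad
\begin{array}{c|ccc}
 & \phi & \chi & \psi\\ \hline
\phi & \phi & \chi & \psi\\
\chi & \chi & \phi & \psi\\
\psi & \psi & \psi & \psi^{\ast}
\end{array}
\qquad
\begin{array}{c|ccc}
 & \phi & \chi & \psi\\ \hline
\phi & \phi & \phi^{\ast} & \phi\\
\chi & \chi & \phi & \psi\\
\psi & \psi & \phi & \chi
\end{array}
\]
The first two tables have $S=\{v,w\}$, and describe nonadjacent and adjacent
twins. In the third, $vw$ is an edge and $S=\{v\}$, so $w$ is pendant on $v$.
For instance, the first table gives
$\phi(H,S)=\phi_{H}(v)\phi_{H}(w)+\psi_{H}(v)\psi_{H}(w)$. In this way Theorem
\ref{split} yields the pendant-twin reductions of \cite{T}. (In the arXiv text
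of \cite{T}, the right-hand sides of the pendant formulas should be read with
$v$ and $w$ interchanged.)

\section{A final remark}

The count in Lemma \ref{join} is not limited to splits. If the matrix of
adjacencies across a cut has rank $k$, it can be written $st^{tr}$ with $s$ and
$t$ having $k$ columns. Then $(M\ \ s)$ has $k$ more columns than rows, and the
same proof shows that one side of the cut affects the nullity only through an
integer $d$ and the $k$-dimensional subspace $\{(s^{tr}x,b)\mid Mx=sb\}$ of
$GF(2)^{2k}$. When $k=1$ there are just three such subspaces, and each is
already available at a single vertex. This is why three labels suffice for the
split formula.

\end{document}
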